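\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\gk}{\mathfrak k}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\ga}{\mathfrak a}
\newcommand{\gb}{\mathfrak b}
\newcommand{\gm}{\mathfrak m}
\newcommand{\gn}{\mathfrak n}
\newcommand{\cM}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{A Short Proof of the $L^p$ Bounds for Higher Rank Eigenfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

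\begin{abstract}
We give a short proof of Marshall's $L^p$ bounds for joint eigenfunctions on a compact locally symmetric space, and of their sharpness in compact type. One argument gives the upper bound in both types. The required decay of spherical functions is obtained by squaring an oscillatory integral and integrating by parts, and the kernel of the spectral projector is cut into only two pieces.
\end{abstract}

\maketitle

\section{Introduction}

On a compact Riemannian $n$-manifold, an $L^2$-normalised Laplace eigenfunction of frequency $t$ has $L^p$ norm $O(t^{\delta(n,p)})$ for $2 \le p \le \infty$, where
\[
\delta(n,p) = \max\left\{ n(\tfrac12 - \tfrac1p) - \tfrac12, \ \tfrac{n-1}{2}(\tfrac12 - \tfrac1p) \right\}.
\]
This is a theorem of Sogge \cite{So}. On a locally symmetric space of rank $r$ one can do better for joint eigenfunctions of the invariant differential operators. Sarnak \cite{Sa} lowered the exponent at $p = \infty$ to $(n-r)/2$, and Marshall \cite[Theorem 1.1]{Ma} found the correct exponent for every $p$. The purpose of this paper is to give a simpler proof of Marshall's theorem. Our conventions are set out in \S\ref{notation}.

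\begin{thm}
\label{main}
Let $X$ be a compact quotient of an irreducible non-Euclidean symmetric space $S$ of dimension $n$ and rank $r$, and put $p_c = 2(n+r)/(n-r)$. Let $B^*$ be a compact set of regular elements of $\ga^*$. If $\psi$ is a joint eigenfunction on $X$ with $\|\psi\|_2 = 1$ and spectral parameter $t\lambda$, where $t \ge 2$ and $\lambda \in B^*$, then for $2 \le p \le \infty$ we have
\begin{equation}
\label{mainbd}
\|\psi\|_p \ll_{B^*,p} \begin{cases} (\log t)^{1/p_c}\, t^{r\delta(n/r,p)}, & p = p_c, \\ t^{r\delta(n/r,p)}, & p \neq p_c. \end{cases}
\end{equation}
In compact type these bounds are sharp apart from the logarithm: if $B^*$ has nonempty interior, then for each $p$ there is a sequence of such $\psi$ with $t \to \infty$ and $\|\psi\|_p \gg t^{r\delta(n/r,p)}$.
\end{thm}

This is slightly stronger than the statement in \cite{Ma}, which has $(\log t)^{1/2}$ at $p_c$. The Euclidean analogue is due to Mockenhaupt \cite{Mo}. In noncompact type, Harris, Hou and Huang \cite{HHH} have recently removed the logarithm altogether; we do not reprove that refinement.

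The proof in \cite{Ma} rests on a normal form for the phase in Harish-Chandra's integral, which is built inductively after blowing up $\ga$ along a flag. In compact type this is repeated for a second phase, obtained from Gaussian beams by complex stationary phase. The kernel of a spectral projector is then cut by an $r$-parameter dyadic partition for each flag, and the pieces are summed with the help of Cartan's classification. The proof in \cite{HHH} starts from the same normal form, extracts finer asymptotics from it, and applies analytic interpolation to a dyadic decomposition in the size of the Weyl discriminant $J$.

We need none of these constructions. As in \cite{HHH} we cut according to the size of $J$, but we do so once, with a sharp cutoff, and then estimate the level sets of $\psi$ directly. This is the argument of Tomas \cite{To}, in the weak type form that goes back to Bourgain; see \cite{BS}.

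\subsection{Bounds for Spherical Functions}

The analytic input is the following. Here $d = n-r$, and $\alpha_1, \ldots, \alpha_d$ are the positive roots listed with multiplicity. The spherical function $\varphi_\nu$ is viewed as a function on the tangent space $\p$ through the exponential map.

\begin{thm}
\label{phithm}
Let $S$ be of either type. There is a ball $B \subset \p$ about $0$ with the following properties.

\textup{(a)} There is $a \in C^\infty(\overline B)$, independent of $\nu$ and with $a(0) = 1$, such that
\[
\varphi_\nu(Y) = \int_K e^{i \la \nu, kY \ra} a(kY) \, dk, \qquad Y \in B.
\]

\textup{(b)} Let $\Omega \subset \p$ be a compact set of regular elements. If $\re \nu \in t\Omega$ and $|\im \nu| \le |\rho|$, then
\[
\varphi_\nu(H) \ll_\Omega \prod_{j=1}^d (1 + t|\alpha_j(H)|)^{-1/2}, \qquad H \in B \cap \ga.
\]
\end{thm}

In noncompact type, (a) is a formula of Duistermaat \cite{Du}, and it has been applied to related estimates in \cite{BP, HHH}. We only need it near the origin, where it has a brief proof that we include. The compact case then follows by analytic continuation, which is why the two types can be treated together.

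The bound (b) is that of \cite[Theorems 1.3 and 1.6]{Ma}, which built on \cite{DKV}. Its Euclidean case, with $a = 1$, was proved by Clerc \cite{C1} using systems of differential equations, and was extended to Dunkl kernels by Langen \cite{La}. Our main observation is that the classical differencing method of Weyl and van der Corput, carried out on the group $K$, proves (b) in under a page.

In \S\ref{Lp} we deduce (\ref{mainbd}) from Theorem \ref{phithm}, which is proved in \S\ref{phibounds}. Sharpness is proved in \S\ref{compact}.

\section{Bounds for $L^p$ norms}
\label{Lp}

\subsection{Notation}
\label{notation}

\subsubsection{Lie algebras}

Let $\g = \gk + \p$ be the noncompact simple Lie algebra attached to $S$ or to its dual, and let $G_\C$ be the simply connected group with Lie algebra $\g_\C$. Let $G_0$, $U$ and $K$ be the connected subgroups with Lie algebras $\g$, $\gk + i\p$ and $\gk$. Put $(G, \eps) = (G_0, 1)$ in noncompact type and $(G, \eps) = (U, -i)$ in compact type. We may take $S = G/K$ and $X = \Gamma \backslash S$, where $\Gamma$ is a discrete group of isometries commuting with the invariant differential operators. In proving (\ref{mainbd}) we may pass to a finite cover, so in this section we assume $\Gamma \subset G$.

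We write $\la \, , \ra$ for the complex bilinear Killing form, which also gives the metric on $S$, and $kY$ for $\Ad_k Y$. Let $\g = \gn + \ga + \gk$ be an Iwasawa decomposition, and define $A : G_0 \to \ga$ by $g \in N \exp(A(g)) K$. We identify $\ga^*$ with $\ga$, and put $\rho = \frac12 \sum \alpha_j$. Let $\gm$ be the centraliser of $\ga$ in $\gk$. There are orthonormal bases $P_1, \ldots, P_d$ of $\p \ominus \ga$ and $Z_1, \ldots, Z_d$ of $\gk \ominus \gm$ such that
\begin{equation}
\label{brackets}
[H, Z_j] = \alpha_j(H) P_j, \qquad [H, P_j] = \alpha_j(H) Z_j, \qquad H \in \ga.
\end{equation}
Put $y_j(Y) = \la Y, P_j \ra$. Invariance of the Killing form gives
\begin{equation}
\label{key}
\la H, [Z_j, Y] \ra = \alpha_j(H) y_j(Y), \qquad H \in \ga, \ Y \in \p.
\end{equation}

Let $J$ be the $K$-invariant function on $\p$ with $J(H) = \prod_j |\alpha_j(H)|$ for $H \in \ga$. It is homogeneous of degree $d$, and for $K$-invariant $f$ we have
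\begin{equation}
\label{polar}
\int_\p f(Y) \, dY = c \int_\ga f(H) J(H) \, dH.
\end{equation}
We call $Y$ regular if $J(Y) \neq 0$. The centraliser in $\p$ of a regular element is conjugate to $\ga$, and so is abelian.

\subsubsection{Spherical functions}

We pull functions on $S$ back to $\p$ by $Y \mapsto \exp(\eps Y)K$. The real analytic map $F(Y) = A(\exp Y)$ extends holomorphically to a ball about $0$ in $\p_\C$, and for $Y \in \p$ in this ball the spherical function with parameter $\nu$ is
\begin{equation}
\label{HC}
\varphi_\nu(Y) = \int_K e^{\la \rho + i\nu/\eps, \, F(\eps kY) \ra} \, dk.
\end{equation}
In noncompact type this is Harish-Chandra's formula, because $A(k \exp Y) = F(kY)$.

In compact type, the joint eigenspaces in $L^2(S)$ are the irreducible $U$-modules $V_\mu$ with highest weights in
\[
\Lambda = \{ \mu \in \ga : \la \mu, \alpha_j \ra / \la \alpha_j, \alpha_j \ra \in \Z_{\ge 0} \text{ for all } j \},
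\]
see \cite[Ch.~V, \S4]{He}. We give $V_\mu$ the parameter $\nu = \mu + \rho$. (Using $\mu$ instead, as in \cite{Ma}, only requires a slight enlargement of $B^*$.) A unit highest weight vector $e_\mu \in V_\mu$ extends holomorphically to $G_\C$ and satisfies $e_\mu(g) = e^{-\mu(A(g))} e_\mu(1)$ on $G_0$, so that $e_\mu(1) \ne 0$. Averaging over $K$ and continuing analytically gives (\ref{HC}); compare \cite{C2}.

Extend $\psi$ to an orthonormal basis $\{\psi_l\}$ of $L^2(X)$ consisting of joint eigenfunctions, with parameters $\nu_l \in \ga_\C$. We use three standard facts from \cite[Ch.~IV]{He}. First,
\[
\int_K \psi_l(gk \exp \eps Y) \, dk = \varphi_{\nu_l}(Y) \psi_l(g).
\]
Second, $\varphi_{\nu_l}$ is the diagonal matrix coefficient of $\psi_l$ in $L^2(\Gamma \backslash G)$, so it is positive definite on $G$ and $|\varphi_{\nu_l}| \le 1$. Third, $|\im \nu_l| \le |\rho|$.

For bounded $t$, the function $\psi$ lies in a fixed finite dimensional space, so we assume that $t$ is large. Implied constants may depend on $X$ and $B^*$.

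\subsubsection{Convolution operators}

Put $\widehat f(\xi) = \int_\p f(Y) e^{i \la \xi, Y \ra} dY$, and let $d\xi$ be the dual measure. Shrink $B$ so that the exponential map embeds $\overline B$ in $S$. If $f$ is bounded, $K$-invariant and supported in $B$, define an operator on $X$ by
\[
T_f u(g) = \int_\p f(Y) u(g \exp \eps Y) \, dY.
\]
The inequalities of Minkowski and H\"older give
\begin{equation}
\label{young}
\|T_f u\|_1 \le \|f\|_1 \|u\|_1, \qquad \|T_f u\|_\infty \ll \|f\|_{p'} \|u\|_p \quad (1 \le p \le \infty).
\end{equation}
We have $T_f \psi_l = \widetilde f(\nu_l) \psi_l$, where by Theorem \ref{phithm}(a)
\begin{equation}
\label{transform}
\widetilde f(\nu) = \int_\p f(Y) \varphi_\nu(Y) \, dY = \widehat{fa}(\nu).
\end{equation}

\subsection{Two Spectral Cutoffs}

Take a nonzero smooth $K$-biinvariant function $\beta \ge 0$ on $G$, supported close to $K$, with $\beta(g^{-1}) = \beta(g)$. Write the measure $(\beta * \beta)(g) dg$ on $S$ in exponential coordinates as $b(Y) dY$, and scale $\beta$ so that $b(0) = 1$. Then $b \in C^\infty_0(B)$ is nonnegative and $K$-invariant, and $\int b \varphi \, dY \ge 0$ for every positive definite $K$-biinvariant function $\varphi$. The entire function $\Psi = \widehat{ba}$ satisfies
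\begin{equation}
\label{Psi}
\int_\p \Psi(\xi) \, d\xi = 1, \qquad \Psi(\xi + i\eta) \ll_m (1 + |\xi|)^{-m} \quad \text{for } |\eta| \le |\rho| \text{ and all } m.
\end{equation}

Our approximate spectral projector has kernel $h = t^d \, b \, \overline{\varphi_{t\lambda}}$, similar to the one used for compact type in \cite{Ma}. We write $( \, , )$ for the $L^2$ inner product.

\begin{lem}
\label{projector}
We have $|(u, \psi)|^2 \ll (T_h u, u)$ for all $u \in L^2(X)$.
\end{lem}

\begin{proof}
The product $\overline{\varphi_{t\lambda}} \varphi_{\nu_l}$ is positive definite, so $\widetilde h(\nu_l) \ge 0$ for all $l$. It remains to show that $\widetilde h(t\lambda) \gg 1$. By Theorem \ref{phithm}(a), the Fourier transform of $b \varphi_{t\lambda}$ is $\int_K \Psi(t\lambda + k\xi) dk$. By (\ref{Psi}), if $C$ is a large constant, its integral over the $C$-neighbourhood of the orbit $-tK\lambda$ has modulus at least $1/2$. This neighbourhood has volume $O(t^d)$, because $K\lambda$ has dimension $d$. Cauchy--Schwarz and Plancherel now give
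\[
1 \ll t^d \int_\p |b \varphi_{t\lambda}|^2 dY \ll t^d \int_\p b |\varphi_{t\lambda}|^2 dY = \widetilde h(t\lambda). \qedhere
\]
\end{proof}

As $\|h\|_\infty \ll t^d$, the lemma and (\ref{young}) give $|(u,\psi)|^2 \ll t^d \|u\|_1^2$. This is Sarnak's bound
\begin{equation}
\label{sup}
\|\psi\|_\infty \ll t^{d/2}.
\end{equation}

The second cutoff removes the part of the spectrum near the walls, where Theorem \ref{phithm}(b) does not apply. Choose a $K$-invariant $\chi \in C^\infty_0(\p)$ that equals $1$ near $B^*$ and is supported in the interior of a compact set $\Omega$ of regular elements. Put
\[
q(Y) = b(Y) \int_\p \chi(\xi/t) e^{-i \la \xi, Y \ra} d\xi, \qquad Q = T_q.
\]
Scaling shows that $\|q\|_{p'} \ll t^{n/p}$, so that
\begin{equation}
\label{Qnorm}
\|Qu\|_1 \ll \|u\|_1, \qquad \|Qu\|_\infty \ll t^{n/p} \|u\|_p.
\end{equation}
By (\ref{transform}) we have $\widetilde q(\nu) = \int \chi(\xi/t) \Psi(\nu - \xi) d\xi$, and so (\ref{Psi}) gives
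\begin{equation}
\label{Qspec}
\widetilde q(t\lambda) = 1 + O(t^{-1}), \qquad \widetilde q(\nu_l) \ll \begin{cases} 1, & \re \nu_l \in t\Omega, \\ t^{-n}, & \re \nu_l \notin t\Omega. \end{cases}
\end{equation}

\subsection{Bounds for Truncated Kernels}

Irreducibility of $S$ enters only through the next lemma, which is due to Clerc \cite[Proposition 6.1]{C1}. The proof below needs no classification.

\begin{lem}
\label{volume}
The set $\{ H \in \ga : J(H) \le 1 \}$ has finite volume.
\end{lem}

\begin{proof}
Let $x_1, \ldots, x_r$ be the simple roots in any order, viewed as coordinates on $\ga$. By Weyl invariance it suffices to treat the sector $x_1 \ge \cdots \ge x_r > 0$. Let $\ga_i$ be the subspace $x_{i+1} = \cdots = x_r = 0$, and let $d_i$ be the number of $j$ with $\alpha_j|_{\ga_i} \neq 0$.

The Weyl group acts irreducibly on $\ga$, so the invariant quadratic form $\sum_j \alpha_j(H)^2/|\alpha_j|^2$, whose trace is $d$, equals $(d/r)|H|^2$. Taking its trace on $\ga_i$ gives
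\[
\sum_j \frac{|\mathrm{proj}_{\ga_i} \alpha_j|^2}{|\alpha_j|^2} = \frac{id}{r}.
\]
The sum has $d_i$ nonzero terms, each at most $1$. If $0 < i < r$, one of these is less than $1$, since an irreducible root system is not contained in $\ga_i \cup \ga_i^\perp$. Hence $d_i > id/r$ for $0 < i < r$.

Write $x_i = z_i z_{i+1} \cdots z_r$, so that $z_i \ge 1$ for $i < r$ and $dx = \prod_i z_i^{i-1} dz_i$. Each $\alpha_j$ is a nonnegative integral combination of the $x_i$, and $x_i$ is the first variable to appear in exactly $d_i - d_{i-1}$ of them. Thus $J \ge \prod_i x_i^{d_i - d_{i-1}} = \prod_i z_i^{d_i}$. Integrating first in $z_r$, and using $d_r = d$, we bound the volume by a constant times
\[
\prod_{i<r} \int_1^\infty z^{i - 1 - r d_i/d} \, dz < \infty. \qedhere
\]
\end{proof}

\begin{prop}
\label{split}
For all $R > 0$ and $u \in L^2(X)$ we have
\[
|(u,\psi)|^2 \ll t^d R^{-1} \|u\|_1^2 + t^{-r} R^{2r/d} \|u\|_2^2.
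\]
\end{prop}

\begin{proof}
By (\ref{sup}) we may assume that $R \ge 1$. Write $h = h_0 + h_1$, where $h_0$ is the restriction of $h$ to the set $J(tY) \le R^2$. As $(Qu, \psi) = \widetilde q(t\lambda) (u, \psi)$, Lemma \ref{projector} and (\ref{Qspec}) give
\[
|(u,\psi)|^2 \ll |(T_{h_1} Qu, Qu)| + |(T_{h_0} Qu, Qu)|.
\]
Theorem \ref{phithm}(b) shows that $\varphi_{\nu_l}(Y) \ll J(tY)^{-1/2}$ on $B$ whenever $\re \nu_l \in t\Omega$. In particular $\|h_1\|_\infty \ll t^d R^{-1}$, so the first term is $O(t^d R^{-1} \|u\|_1^2)$ by (\ref{young}) and (\ref{Qnorm}).

The second term is at most $\sup_l |\widetilde h_0(\nu_l)| |\widetilde q(\nu_l)|^2 \, \|u\|_2^2$. If $\re \nu_l \notin t\Omega$, the trivial bound $\widetilde h_0(\nu_l) \ll t^d$ and (\ref{Qspec}) give $|\widetilde h_0(\nu_l)| |\widetilde q(\nu_l)|^2 \ll t^{-r}$. If $\re \nu_l \in t\Omega$, then $\widetilde q(\nu_l) \ll 1$, and (\ref{polar}), homogeneity and Lemma \ref{volume} give
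\[
\widetilde h_0(\nu_l) \ll t^d \int_{J(tH) \le R^2} \frac{J(H)}{J(tH)} \, dH = \Vol\{ H \in \ga : J(tH) \le R^2 \} \ll t^{-r} R^{2r/d}. \qedhere
\]
\end{proof}

\subsection{Proof of the Upper Bound}

For $s > 0$, let $v(s)$ be the volume of the set where $|\psi| > s$. Let $u = \psi/|\psi|$ on this set and $u = 0$ elsewhere. Proposition \ref{split} gives
\[
s^2 v(s)^2 \le C t^d R^{-1} v(s)^2 + C t^{-r} R^{2r/d} v(s).
\]
Take $R = 2C t^d s^{-2}$, so that the first term on the right is half of the left side. As $p_c = 2 + 4r/d$, we obtain the weak type bound
\[
v(s) \ll t^r s^{-p_c}.
\]
We also have $\int_X \min(|\psi|, t^{d/4})^p \le t^{d(p-2)/4}$, because $\|\psi\|_2 = 1$. Together with (\ref{sup}), this gives
\[
\|\psi\|_p^p \ll_p t^{d(p-2)/4} + t^r \int_{t^{d/4}}^{C t^{d/2}} s^{p - p_c - 1} ds \ll_p \begin{cases} t^{d(p-2)/4}, & 2 \le p < p_c, \\ t^r \log t, & p = p_c, \\ t^{dp/2 - n}, & p_c < p < \infty. \end{cases}
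\]
These bounds and (\ref{sup}) are the same as (\ref{mainbd}), since
\begin{equation}
\label{exponent}
r\delta(n/r,p) = \max\left\{ \tfrac d2 - \tfrac np, \ \tfrac d2 (\tfrac12 - \tfrac1p) \right\}.
\end{equation}

\section{Bounds for spherical functions}
\label{phibounds}

\subsection{Linearisation of the Phase}

We prove Theorem \ref{phithm}(a) by Moser's deformation method. Let $\pi : \p \to \ga$ be the orthogonal projection. The differential of $A$ at $1$ is the projection along $\gn + \gk = \ga^\perp$, so $F(Y) = \pi(Y) + O(|Y|^2)$. Following Duistermaat, we turn $F$ into $\pi$ by moving points along $K$-orbits.

Let $D_j$, for $1 \le j \le d$, be the vector field $Y \mapsto [Z_j, Y]$ on $\p$, and let $D_0$ be the Euler field $Y \mapsto Y$. Equation (\ref{key}) says that $D_j \pi = y_j \alpha_j$.

\begin{lem}
\label{division}
There are analytic functions $c_j$ near $0 \in \p$, with $c_j(0) = 0$, such that $F - D_0 F = \sum_{j=1}^d c_j D_j F$.
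\end{lem}

\begin{proof}
Let $\cM$ be the space of germs at $0$ of analytic maps $\Phi : \p \to \ga$ that vanish to second order, and satisfy $\la H, \Phi(Y) \ra = 0$ whenever $H \in \ga$ commutes with $Y$.

We first show that any $\Phi \in \cM$ has the form $\sum_j f_j y_j \alpha_j$, with $f_j$ analytic and $f_j(0) = 0$. Expand $\Phi = \sum_m \Phi_m m$ in monomials $m$ in the $y_j$ and linear coordinates on $\ga$. Fix $m$, and let $\Sigma$ be the set of $j$ for which $y_j$ divides $m$. If $\alpha_j(H) = 0$ for all $j \in \Sigma$, then $H$ commutes with $\ga + \mathrm{span}\{P_j : j \in \Sigma\}$. Hence $\la H, \Phi \ra$ vanishes on this subspace, and $\la H, \Phi_m \ra = 0$. It follows that $\Phi_m = \sum_{j \in \Sigma} f_{j,m} \alpha_j$. We may take $f_{j,m} \ll |\Phi_m|$, as there are only finitely many sets $\Sigma$. The series $f_j = \sum_{y_j \mid m} f_{j,m} \, m/y_j$ then converge near $0$ and are as required.

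Next, suppose that $H \in \ga$ commutes with $Y \in \p$, and write $e^Y = xk$ with $x \in N \exp \ga$ and $k \in K$. Then $\Ad_x^{-1} H = kH$ lies in $(H + \gn) \cap \p = \{H\}$. For $Z \in \g$ we have $A(e^{sZ} e^Y) = A(x) + A(\exp(s \Ad_x^{-1} Z))$, and so
\[
\frac{d}{ds} \la H, A(e^{sZ} e^Y) \ra \Big|_{s=0} = \la H, \Ad_x^{-1} Z \ra = \la H, Z \ra.
\]
Taking $Z = Z_j$ gives $\la H, D_j F(Y) \ra = 0$. Taking $Z = Y$ gives $\la H, D_0 F(Y) \ra = \la H, Y \ra$, and integrating along the segment from $0$ to $Y$ gives $\la H, F(Y) \ra = \la H, Y \ra$. Therefore $F - D_0 F$ and the maps $D_j (F - \pi)$, $1 \le j \le d$, all lie in $\cM$.

In particular $D_j F = y_j \alpha_j + \sum_l f_{jl} y_l \alpha_l$ with $f_{jl}(0) = 0$. Inverting the matrix $1 + (f_{jl})$ near $0$ expresses each $y_l \alpha_l$ as an analytic combination of the $D_j F$. The lemma follows on substituting this into the expression for $F - D_0 F$.
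\end{proof}

\begin{proof}[Proof of Theorem \ref{phithm}\textup{(a)}]
Put $F_s(Y) = s^{-1} F(sY)$ and $c_{j,s}(Y) = s^{-1} c_j(sY)$. These are analytic in $(s,Y)$ for $s \in [0,1]$ and $Y$ in a small ball, and $F_0 = \pi$. Lemma \ref{division}, evaluated at $sY$, gives
\[
\partial_s F_s + \sum_j c_{j,s} D_j F_s = 0.
\]
The field $\sum_j c_{j,s} D_j$ is tangent to the $K$-orbits, which are compact. Its flow $\Theta_s$ therefore exists for $s \in [0,1]$, is analytic, and maps each orbit diffeomorphically to itself. The equation above shows that $F \circ \Theta_1 = \pi$.

Each $D_j$ preserves the invariant measure on every orbit. The Jacobian of $\Theta_1$ with respect to that measure is therefore
\[
\omega = \exp \int_0^1 \sum_j (D_j c_{j,s}) \circ \Theta_s \, ds,
\]
which is analytic on the whole ball and has $\omega(0) = 1$. Changing variables on the orbit of $Y$ gives
\[
\int_K e^{\la \rho + \zeta, F(kY) \ra} dk = \int_K e^{\la \rho + \zeta, kY \ra} \omega(kY) \, dk, \qquad \zeta \in \ga_\C.
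\]
Both sides are holomorphic in $Y$ on a ball in $\p_\C$ that does not depend on $\zeta$, so they agree there. Replace $Y$ by $\eps Y$ and take $\zeta = i\nu/\eps$. By (\ref{HC}), this proves (a) with $a(Y) = e^{\la \rho, \eps Y \ra} \omega(\eps Y)$.
\end{proof}

\subsection{The Oscillatory Integral}

Put $w(H) = \prod_j (1 + |\alpha_j(H)|)$.

\begin{prop}
\label{osc}
Let $\Omega \subset \p$ be a compact set of regular elements. Then
\[
I = \int_K e^{i \la k\xi, H \ra} u(k) \, dk \ll w(H)^{-1/2},
\]
uniformly for $\xi \in \Omega$, $H \in \ga$, and $u$ in a bounded subset of $C^\infty(K)$.
\end{prop}

\begin{proof}
We may assume that $\Omega$ is $K$-invariant. By compactness, a partition of unity on $K$ and right translation, it suffices to treat $\xi$ near a fixed regular $\xi_0$ and $u$ supported near $1$. The neighbourhoods may be as small as we like, depending on $\xi_0$. Put
\[
\gb = \mathrm{span}\{ \alpha_j : y_j(\xi_0) \neq 0 \} \subset \ga, \qquad \q = \mathrm{span}\{ P_j : \alpha_j \notin \gb \} \subset \p.
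\]
Let $\gb^\perp$ be the orthogonal complement of $\gb$ in $\ga$, and write $H = H' + H''$ with $H' \in \gb$ and $H'' \in \gb^\perp$.

By (\ref{brackets}), $\gb^\perp$ commutes with $\xi_0$. The centraliser of $\xi_0$ in $\p$ is abelian, so any $P \in \q$ that commutes with $\xi_0$ also commutes with $\gb^\perp$, and is then zero by (\ref{brackets}). Hence
\begin{equation}
\label{nondeg}
|[\xi_0, P]| \gg |P|, \qquad P \in \q.
\end{equation}

We first remove $H'$ from the phase. If $|H'| \ge 1$, there is $j$ with $y_j(\xi_0) \neq 0$ and $|\alpha_j(H)| = |\alpha_j(H')| \gg |H'|$. By (\ref{key}), the derivative of $\la k\xi, H \ra$ along the right invariant field $Z_j$ is $\alpha_j(H) y_j(k\xi)$, and $y_j(k\xi)$ is bounded away from $0$ on the support of $u$. Integration by parts replaces $u$ by $i \alpha_j(H)^{-1} Z_j(u / y_j(k\xi))$. We do this $2d+1$ times if $|H'| \ge 1$, and not at all otherwise. Absorbing $e^{i \la k\xi, H' \ra}$ into the amplitude then gives
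\[
I = \int_K e^{i \la k\xi, H'' \ra} v(k) \, dk, \qquad \|v\|_{C^{d+1}} \ll (1 + |H'|)^{-d},
\]
with $v$ still supported near $1$.

Now square the integral. Write the two variables as $e^Z k$ and $k$, where $Z \in \gm + \sum_j z_j Z_j$ lies in a small ball in $\gk$. The difference of the two phases is
\[
\la k\xi, e^{-\ad Z} H'' - H'' \ra = \la k\xi, L_Z P \ra,
\]
where
\[
L_Z = \int_0^1 e^{-s \ad Z} ds = 1 + O(|Z|), \qquad P = [H'', Z] = \sum_j z_j \alpha_j(H'') P_j \in \q.
\]
Thus
\[
|I|^2 \ll \int \left| \int_K e^{i \la k\xi, L_Z P \ra} v(e^Z k) \overline{v(k)} \, dk \right| dZ.
\]
All $k$-derivatives of the new phase are $O(|P|)$. Its gradient has length $|[k\xi, L_Z P]|$, which is $\gg |P|$ by (\ref{nondeg}) once our neighbourhoods are small enough. Integrating by parts $d+1$ times when $|P| \ge 1$, we bound the inner integral by a constant times
\[
\|v\|_{C^{d+1}}^2 (1 + |P|)^{-d-1} \le \|v\|_{C^{d+1}}^2 \prod_{j=1}^d (1 + |z_j \alpha_j(H'')|)^{-1 - 1/d}.
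\]
The integral of the $j$th factor over $|z_j| \le 1$ is $O((1 + |\alpha_j(H'')|)^{-1})$. Therefore
\[
|I|^2 \ll (1 + |H'|)^{-2d} w(H'')^{-1} \ll w(H)^{-1},
\]
where the last step uses $1 + |\alpha_j(H)| \ll (1 + |H'|)(1 + |\alpha_j(H'')|)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{phithm}\textup{(b)}]
Replace $k$ by $k^{-1}$ in (a). Then apply Proposition \ref{osc} with $\xi = t^{-1} \re \nu$, with $tH$ in place of $H$, and with $u(k) = a(k^{-1} H) e^{-\la \im \nu, k^{-1} H \ra}$.
\end{proof}

This completes the proof of (\ref{mainbd}).

\section{Sharpness in compact type}
\label{compact}

We now let $S = U/K$, so that $\Gamma$ is finite, and we may take $B^*$ in the positive chamber. As in \cite{Ma}, the extremal functions are of two kinds: those that peak at a point, and the Gaussian beams $e_\mu$. The following lemma lets us pass from $S$ to its quotients, and is not needed when $X = S$.

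\begin{lem}
\label{invariants}
Fix $\mu \in \Lambda$. If $m$ is a sufficiently large multiple of $|\Gamma|$, then $\dim V_{m\mu}^\Gamma \ge (2|\Gamma|)^{-1} \dim V_{m\mu}$.
\end{lem}

\begin{proof}
For $\gamma \in \Gamma$ and $g \in U$, put $z_\gamma(g) = (\gamma g e_\mu, g e_\mu)$. Multiplication of functions followed by orthogonal projection gives a map $V_\mu^{\otimes m} \to V_{m\mu}$ that commutes with $U$ and $\Gamma$. It is nonzero, since $e_\mu^m$ is a highest weight vector. A multiple of its adjoint is therefore an equivariant isometric embedding, and we may take this to send $e_{m\mu}$ to $e_\mu^{\otimes m}$, which spans its weight space. Hence $(\gamma g e_{m\mu}, g e_{m\mu}) = z_\gamma(g)^m$, and Schur orthogonality gives
\[
\frac{\dim V_{m\mu}^\Gamma}{\dim V_{m\mu}} = \frac{1}{|\Gamma|} \sum_{\gamma \in \Gamma} \int_U z_\gamma(g)^m \, dg.
\]
Each $z_\gamma$ is analytic, with $|z_\gamma| \le 1$. If $|z_\gamma|$ is not identically $1$, then $|z_\gamma| < 1$ almost everywhere and the integral tends to $0$. If it is, as happens for $\gamma = 1$, then $z_\gamma(g)$ is an eigenvalue of $\gamma$ and so $z_\gamma^m = 1$.
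\end{proof}

If $B^*$ has nonempty interior, the ray through some element of $\Lambda$ meets that interior. The lemma then supplies a sequence of $\mu \in \Lambda$ with
\begin{equation}
\label{goodmu}
\mu + \rho \in tB^*, \qquad t \to \infty, \qquad \dim V_\mu^\Gamma \ge c^2 \dim V_\mu,
\end{equation}
for a fixed $c > 0$. We show that for any such $\mu$, each of the two exponents in (\ref{exponent}) is attained in $V_\mu^\Gamma$. Norms are taken on $S$ from now on.

\subsection{Concentration at a Point}

Exactly $d$ positive roots of $\g_\C$ have nonzero restriction to $\ga$, so the Weyl dimension formula gives $\dim V_\mu \gg t^d$. If $\{\phi_l\}$ is an orthonormal basis of $V_\mu^\Gamma$, then $\int_S \sum |\phi_l|^2 \gg t^d$, so $\sum |\phi_l(x)|^2 \gg t^d$ for some $x$. Normalising $\sum \overline{\phi_l(x)} \phi_l$ gives a unit vector $\psi \in V_\mu^\Gamma$ with $\|\psi\|_\infty \gg t^{d/2}$. By (\ref{Qspec}) and (\ref{Qnorm}),
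\[
t^{d/2} \ll \|Q\psi\|_\infty \ll t^{n/p} \|\psi\|_p,
\]
which gives the first exponent.

\subsection{Gaussian Beams}

Put $H = \mu/|\mu|$, and let $\sigma(gK)$ be the length of the $\gk$-component of $\Ad_g^{-1} iH$.

\begin{lem}
\label{beam}
We have $\int_S \sigma^2 |e_\mu|^2 \ll t^{-1}$, and $\Vol\{ \sigma \le \eta \} \ll \eta^d$ for $\eta > 0$.
\end{lem}

\begin{proof}
The Killing field on $S$ generated by $iH$ has length $(1 - \sigma^2)^{1/2}$, and the derivative of $e_\mu$ along it has modulus $|\mu| |e_\mu|$. Thus $|\mu|^2 |e_\mu|^2 \le (1 - \sigma^2) |\nabla e_\mu|^2$, which implies
\[
(1 + \sigma^2) |\mu|^2 |e_\mu|^2 \le |\nabla e_\mu|^2.
\]
The right side integrates to the Laplace eigenvalue $|\mu|^2 + 2 \la \mu, \rho \ra$, and this proves the first claim.

For the second, consider the map $g \mapsto \mathrm{proj}_\gk \Ad_g^{-1} iH$. At a zero we have $\Ad_g^{-1} H = Y \in \p$, and the differential has image $[\p, Y]$. The operator $\ad Y$ is symmetric and exchanges $\gk$ and $\p$. It has rank $2d$, being conjugate over $\C$ to $\ad H$. So the differential has rank $d$ at every zero. The claim follows from the implicit function theorem, and is uniform because $H$ stays in a compact set of regular elements.
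\end{proof}

Let $\Pi = |\Gamma|^{-1} \sum_\gamma \gamma$. By Schur orthogonality and (\ref{goodmu}) we have $\int_U \|\Pi g e_\mu\|_2^2 \, dg \ge c^2$, so some $\psi = \Pi g e_\mu \in V_\mu^\Gamma$ satisfies $c \le \|\psi\|_2 \le 1$. Let $E = \{ \sigma \le C t^{-1/2} \}$. If $C$ is a large constant, Lemma \ref{beam} shows that $e_\mu$ has $L^2$ norm at most $c/2$ outside $E$. The same then holds for $\psi$ outside $\Gamma g E$, which is a set of volume $O(t^{-d/2})$. H\"older's inequality gives
\[
c/2 \le \|\psi\|_{L^2(\Gamma g E)} \ll t^{-\frac d2 (\frac12 - \frac1p)} \|\psi\|_p.
\]
This gives the second exponent in (\ref{exponent}), and finishes the proof of Theorem \ref{main}.

\end{document}
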